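\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\CL}{\mathcal L}
\newcommand{\CK}{\mathcal K}
\newcommand{\CT}{\mathcal T}
\newcommand{\CG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\CA}{\mathcal A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sB}{\mathsf B}
\newcommand{\rw}{\mathrm w}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title[Sharp thresholds for the time-periodic Boltzmann equation]{Sharp thresholds for the three-dimensional time-periodic Boltzmann equation with external force}
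\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the hard-sphere Boltzmann equation in $\R^3$ with a time-periodic force. Duan and Ni constructed a stable periodic solution for forces that are small in $\mathcal C(\R;\dot B^{-3/2}_{2,\infty}\cap\dot H^N)$, $N\ge4$. This hypothesis makes the Reynolds number small. We prove existence without it: it suffices that the force be small in $L^2\cap W^{1,\infty}$ and that the solenoidal part of its time average be small in $\dot H^{-1}$. The solution has finite entropy production and satisfies the entropy inequality. If the time average is small in $\dot B^{-3/2}_{2,\infty}$, the solution is unique in this class and asymptotically stable. Both exponents are sharp in this class. There are arbitrarily small forces in $\dot B^{-1}_{2,q}\cap H^N$, $q>2$, with no solution, and arbitrarily small forces in $\dot B^{s}_{2,1}\cap H^N$, $s>-3/2$, with two stationary solutions.
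\end{abstract}
\maketitle

\section{Introduction}

A gas of hard spheres filling $\R^3$ and driven by a given force $E(t,x)$ obeys
\begin{equation}\label{B}
\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=Q(F,F),
\end{equation}
where $F(t,x,v)\ge0$ and
\[
Q(F,G)=\int_{\R^3}\!\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\,(F'G'_*-FG_*)\dd\omega\dd v_* .
\]
Primes indicate evaluation at $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v'_*=v+v_*-v'$. We assume that $E$ has period $T>0$ in time, and we seek solutions of the same period near $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. With $F=M+\sqrt Mf$, the equation becomes
\begin{equation}\label{f}
\CT_Ef+\CL f=\Gamma(f,f)+E\cdot v\sqrt M,\qquad
\CT_E=\partial_t+v\cdot\nabla_x+E\cdot\sD,\quad \sD=\nabla_v-\tfrac v2 .
\end{equation}
Here $\Gamma(f,g)=\frac1{2\sqrt M}[Q(\sqrt Mf,\sqrt Mg)+Q(\sqrt Mg,\sqrt Mf)]$ and $\CL=-2\Gamma(\sqrt M,\cdot)$. The orthogonal projection of $L^2_v$ onto $\mathcal N=\ker\CL$ is written
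\[
\bP f=\big(\rho+b\cdot v+\tfrac12\theta(|v|^2-3)\big)\sqrt M,\qquad \bP^\perp=\mathbf I-\bP,
\]
so that $b=\int vF\dd v$ is the momentum.

Periodic solutions driven by a source term were constructed by Ukai \cite{U} and Ukai--Yang \cite{UY}, under a zero-average condition in three dimensions. Duan--Lei--Ni \cite{DLN} removed that condition, and Lei--Liu--Zhang--Zhao \cite{LLZZ} treated soft potentials. For a force, Duan--Ukai--Yang--Zhao \cite{DUYZ} solved the problem in dimensions at least five. The work closest to ours is that of Duan and Ni \cite{DN}. Combining Serrin's method \cite{S} with the Besov framework of Deguchi \cite{Deg}, they proved existence, uniqueness among small smooth solutions, and stability in three dimensions when
\begin{equation}\label{DN}
\|E\|_{\mathcal C(\R;\dot B^{-3/2}_{2,\infty}\cap\dot H^N)}\ll1,\qquad N\ge4.
\end{equation}
Duan--Ni--Yang \cite{DNY} extended this to the Vlasov--Poisson--Boltzmann system under the same hypothesis.

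The meaning of \eqref{DN} is seen on the forces
\begin{equation}\label{scale}
E_\varepsilon(x)=\varepsilon^3G(\varepsilon x),\qquad \|E_\varepsilon\|_{\dot B^s_{2,q}}\sim\varepsilon^{s+3/2}\|G\|_{\dot B^s_{2,q}} .
\end{equation}
As $\varepsilon\to0$ they lead to the steady incompressible Navier--Stokes equations with force $G$; see \cite{EGKM} for small data in bounded domains. Condition \eqref{DN} requires $G$ to be small. Leray \cite{Le}, however, solved the limit problem for forces of any size, and his argument needs only $G\in\dot H^{-1}$. We prove a kinetic counterpart of Leray's theorem, and we determine the low-frequency exponents for which existence and uniqueness hold.

Let $\bar g$ be the time average of $g$, let $\tilde g=g-\bar g$, and let $\mathbb P$ be the projection onto solenoidal fields. Fix a smooth cutoff $\chi$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and put $\chi_R=\chi(\cdot/R)$. The symbol $\iint$ denotes integration in $x$ and over one period in $t$. Set
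\[
\|f\|_\rw=\|\langle v\rangle^4f\|_{L^\infty},\qquad D(F)=-\int Q(F,F)\log F\dd v\ge0,\qquad \cD(F)=\iint D(F).
\]
Throughout, $r_0>0$ is a sufficiently small absolute constant.

\begin{defn}
A \emph{finite-dissipation solution} is a $T$-periodic distributional solution $F\ge0$ of \eqref{B} with $\|f\|_\rw\le r_0$, $\bP f\in L^6_{t,x}$ and $\cD(F)<\infty$. It is a \emph{Leray solution} if its entropy production does not exceed the work of the force:
\begin{equation}\label{EI}
\cD(F)\le\mathcal W:=\lim_{R\to\infty}\iint\chi_R\,(\tilde E+\mathbb P\bar E)\cdot b .
\end{equation}
\end{defn}

The gradient part of $\bar E$ is omitted because $\dv\bar b=0$. The limit exists under the hypothesis of the following theorem, by Lemma \ref{Lrig} and \eqref{pair}.

\begin{thm}\label{T1}
For every $T>0$ there are $\delta_0,C>0$ with the following property. If $E$ is $T$-periodic and
\begin{equation}\label{H1}
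\delta:=\|E\|_{L^\infty_t(L^2\cap W^{1,\infty})}+\|\mathbb P\bar E\|_{\dot H^{-1}}\le\delta_0,
\end{equation}
then \eqref{B} has a Leray solution, which can be chosen stationary if $E$ is independent of time. Every Leray solution satisfies
\[
\|f\|_\rw+\|\bP f\|_{L^6_{t,x}}+\cD(F)^{1/2}\le C\delta .
\]
\end{thm}

\begin{rem}
For the forces \eqref{scale} one has $\delta=O(\varepsilon^{1/2})$. Thus the theorem applies, for small $\varepsilon$, to every $G\in C_c^\infty$, however large. Proposition \ref{Plim} shows that the rescaled solutions converge, along subsequences, to steady Navier--Stokes flows.
\end{rem}

For the second result, let $g_L$ be the part of $g$ with spatial frequencies $|\xi|\le1$, and put
\[
\|g\|_{(s)}=\|\bP g_L\|_{\dot B^s_{2,\infty}}+\|g-\bP g_L\|_{L^2_{x,v}},\qquad \tn g=\|g\|_{(1/2)}+\|g\|_\rw .
\]

\begin{thm}\label{T2}
Let $T>0$ and $\frac12<a<1$. There are $\delta_1,C>0$ such that the following holds if $E$ is $T$-periodic and
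\begin{equation}\label{H2}
\delta:=\|E\|_{L^\infty_t(L^2\cap W^{1,\infty})}+\|\bar E\|_{\dot B^{-3/2}_{2,\infty}}\le\delta_1 .
\end{equation}
\begin{itemize}
\item (Uniqueness) There is exactly one Leray solution $M+\sqrt Mf_T$, and $\sup_t\tn{f_T(t)}\le C\delta$.
\item (Stability) If $M+\sqrt Mf_0\ge0$ and $\tn{f_0}\le\delta_1$, then the Cauchy problem for \eqref{f} has a unique global solution with $\|f\|_\rw\le r_0$, and $F\ge0$. For $-\frac32\le s_0\le\frac12$ and $s_0\le s\le a$, the difference $g=f-f_T$ satisfies
\begin{equation}\label{decay}
\|g(t)\|_{(s)}\le C(1+t)^{-\frac{s-s_0}2}I,\qquad \|g(t)\|_\rw\le C(1+t)^{-\frac{a-s_0}2}I,
\end{equation}
where $I=\tn{g(0)}+\|g_L(0)\|_{\dot B^{s_0}_{2,\infty}(L^2_v)}$.
\end{itemize}
\end{thm}

In particular, if $g(0)\in L^2_v(L^p)$ with $1\le p<2$, interpolation gives $\|g(t)\|_{L^2_{x,v}}=O(t^{-\frac32(\frac1p-\frac12)})$. Our third result shows that neither low-frequency exponent can be raised.

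\begin{thm}\label{T3}
{\rm(i)} There is a time-independent field $E$, lying in every $H^N$ and in $\dot B^{-1}_{2,q}$ for every $q>2$, such that no nonzero multiple of $E$ admits a finite-dissipation solution of any period.

{\rm(ii)} There is a bounded subset $\mathcal U$ of a finite-dimensional subspace of $C_c^\infty(\R^3;\R^3)$ with the following property. For every sufficiently small $\varepsilon>0$ there is $G\in\mathcal U$ such that the force $\varepsilon^3G(\varepsilon x)$ has at least two stationary Leray solutions.
\end{thm}

The three theorems and \eqref{scale} give the following classification.

\begin{cor}
Fix $T>0$, $N\ge3$, $s<0$ and $1\le q\le\infty$, and consider $T$-periodic forces in $\mathcal C(\R;\dot B^s_{2,q}\cap H^N)$.
\begin{itemize}
\item Every sufficiently small force has a Leray solution if and only if $s<-1$, or $s=-1$ and $q\le2$.
\item Every sufficiently small force has exactly one Leray solution if and only if $s\le-\frac32$.
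\end{itemize}
\end{cor}

\begin{rem}
Condition \eqref{DN} implies \eqref{H2}, which implies \eqref{H1}. A small multiple of $\langle x\rangle^{-\alpha}e_1$ satisfies \eqref{DN} only if $\alpha>3$, but satisfies \eqref{H1} if $\alpha>\frac52$. A small multiple of $\cos(2\pi t/T)\langle x\rangle^{-\alpha}e_1$ satisfies \eqref{H2} if $\alpha>\frac32$.
\end{rem}

\begin{rem}
Our smallness constants depend on $T$. The initial data in Theorem \ref{T2} need no derivatives but carry a pointwise velocity weight, so this class and that of \cite{DN} are not nested. Theorem \ref{T3}(i) does not exclude solutions with infinite entropy production or solutions far from $M$.
\end{rem}

We now describe the proofs. Under \eqref{H1} the quadratic term is not a perturbation at large scales, so we use the exact entropy identity. As in \cite{LYY}, we decompose $F$ around its local Maxwellian. We measure $m=\bP f$ by the $L^2$ size $[m]$ of its space-time increments. The nonlinear part of the local Maxwellian has a small Lipschitz constant as a function of $m$, so it is a perturbation in this seminorm. This gives
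\[
[m]\lesssim\cD^{1/2}+\delta,\qquad \cD\lesssim\delta\,[m].
\]
An $L^2$--$L^\infty$ argument of Vidav--Guo type \cite{Vi,Guo} and a degree argument then give existence. The separate treatment of $\bar E$ and $\tilde E$ is familiar for fluids \cite{Ky}.

The stability proof follows the frequency splitting and Serrin's construction in \cite{DN}. We move the velocity derivative onto the adjoint semigroup, and we integrate $\tilde E$ by parts in time. Uniqueness is a weak--strong statement, modelled on the one for steady Navier--Stokes flows \cite[Chapter X]{Ga}. It rests on an energy with a cubic correction, whose flux at infinity equals the entropy flux.

For Theorem \ref{T3}(ii) we show that kinetic uniqueness would rule out steady Navier--Stokes flows of index $-1$, and we construct such a flow. Velte \cite{Ve} and Yudovich \cite{Yu} used the index and centrifugal instability in bounded geometries. Bending a planar vortex into a large ring is an idea of Albritton--Bru\'e--Colombo \cite{ABC}.

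Section 2 contains the linear tools. Sections 3, 4 and 5 prove Theorems \ref{T1}, \ref{T2} and \ref{T3}, respectively.

\section{Preliminaries}

\subsection{Notations}
We write $\langle\cdot,\cdot\rangle$ for the bilinear pairing in $L^2_v$ and $|\cdot|_2$ for the norm. We set $|g|_\nu=|\nu^{1/2}g|_2$ and $|g|_\rw=\sup_v\langle v\rangle^4|g|$. All norms on $\mathcal N$ are equivalent and are written $|\cdot|$. For periodic functions, $\|g\|_p$ is the $L^p_{t,x}$ norm of $|g|_2$ over one period, and $\|g\|_\nu=\|\nu^{1/2}g\|_2$. At a fixed time the same symbols refer to $x$ alone. Constants may depend on $T$, but those that determine $r_0$ do not. Finally,
\[
\mathrm d\mathfrak c=|(v-v_*)\cdot\omega|\dd\omega\dd v_*\dd v,\qquad \{G\}=G(v',v'_*)-G(v,v_*).
\]
Since $E$ is bounded and Lipschitz in $x$, the characteristic flow is bi-Lipschitz and preserves measure. Bounded distributional solutions are therefore mild solutions, and the chain rule applies to them.

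\subsection{Basic estimates of the collision operator}
We use the following classical facts \cite{CIP,Gl,UY}. One has $\CL=\nu-\CK$ with $\nu\sim\langle v\rangle$ and $\nabla\nu$ bounded, and
\begin{equation}\label{coer}
\langle\CL g,g\rangle=\frac14\int\{g\sqrt{M_*}+g_*\sqrt M\}^2\dd\mathfrak c\gtrsim|\bP^\perp g|_\nu^2 .
\end{equation}
Moreover $\CK=\CK_2-\CK_1$, where $\CK_2=2\Gamma^+(\sqrt M,\cdot)$ and $\Gamma^+$ is the gain part of $\Gamma$. If $k_i$ is the kernel of $\CK_i$, then $v\mapsto\langle v\rangle^4k_i(v,\cdot)\langle\cdot\rangle^{-4}$ is continuous into $L^1$ and tends to zero at infinity. The operators $\nu\CK$ and $\nabla_v\CK$ are bounded on $L^2_v$, by Schur's test applied to Grad's explicit kernels; see also \cite{LY}. Finally $\bP\Gamma=0$, and
\begin{equation}\label{Gam}
|\nu^{-1}\Gamma(f,g)|_\rw\lesssim|f|_\rw|g|_\rw,\quad
|\nu^{-1}\Gamma(f,g)|_2\lesssim|f|_2|g|_2,\quad
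|\nu^{-1/2}\Gamma(f,g)|_2\lesssim|f|_\nu|g|_\nu .
\end{equation}
These bounds also hold for $\Gamma^+$. H\"older's inequality gives $|g|_\nu\lesssim|g|_2^{2/3}|g|_\rw^{1/3}\lesssim|g|_\rw$.

\subsection{Function spaces}
Let $x$ range over $\R^3$ or over a torus of side $\ell\ge1$. For $T$-periodic $g$, put
\[
[g]=\sup_{z\in\R^4,\ |z|\le1}\|g(\cdot+z)-g\|_2 .
\]
Let $g^\flat$ be the convolution of $g$ in $(t,x)$ with a fixed smooth probability density supported in the unit ball. Each function on the left below is an average of increments, so
\begin{equation}\label{flat}
\|g-g^\flat\|_2+\|g-\bar g\|_2+\|\nabla^k_{t,x}g^\flat\|_2\lesssim_k[g]\qquad(k\ge1).
\end{equation}
By Sobolev's inequality,
\begin{equation}\label{X}
\|g\|_X:=[g]+\|g^\flat\|_{L^\infty_t(L^6\cap L^\infty)}\lesssim
\begin{cases}[g]&\text{on }\R^3,\text{ if }g\in L^6,\\ [g]+\ell^{-1}\|g\|_2&\text{on the torus.}\end{cases}
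\end{equation}
Put $\|E\|_*=\|E\|_2+\|\bar E\|_{\dot H^{-1}(\R^3)}$. Suppose that $E$ is supported in $|x|\le R$, with $R=\ell/5$ on the torus. We have $\|g-\overline{g^\flat}\|_2+\|\nabla(\chi_R\overline{g^\flat})\|_2\lesssim\|g\|_X$, and hence
\begin{equation}\label{pair}
\Big|\iint E\cdot g\Big|\lesssim\|E\|_*\|g\|_X .
\end{equation}
Multiplication by $\chi_R$ is uniformly bounded on $\dot H^{\pm1}$ and converges strongly to the identity. Thus $\lim_R\iint\chi_RE\cdot g$ exists and obeys \eqref{pair} whenever the right side is finite. By density, it vanishes if $\dv\bar g=0$ and $E=\nabla\phi$ with $\phi\in H^1(\R^3)$.

We use the dyadic blocks $\Delta_j=\mathbf 1_{2^{j-1}<|\xi|\le2^j}$. We recall the embeddings
\begin{gather*}
\dot H^1\subset L^{6,2},\qquad \dot B^s_{2,\infty}\subset L^{6/(3-2s),\infty}\quad(0<s<\tfrac32),\\
L^1\subset\dot B^{-3/2}_{2,\infty},\qquad L^{p,\infty}\subset\dot B^{3/2-3/p}_{2,\infty}\quad(1<p<2).
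\end{gather*}
They follow from the Sobolev and Bernstein inequalities by real interpolation, and they hold for $L^2_v$-valued functions. Also, $\dot B^{3/2}_{2,1}$ multiplies $\dot B^{-3/2}_{2,\infty}$ into itself \cite{BCD}. The first embedding gives $\|\beta g\|_{L^2_x}\lesssim\|\beta\|_{L^{3,\infty}}\|g\|_{\dot H^1}$. For $g\in L^6$, the splitting $g=g^\flat+(g-g^\flat)$ then gives
\begin{equation}\label{mult}
\|\beta g\|_2\lesssim\big(\|\beta\|_\infty+\min\{\|\beta\|_2,\|\beta\|_{L^\infty_tL^{3,\infty}}\}\big)[g].
\end{equation}
The other embeddings show that, at a fixed time, $|G|_2\le\beta|g|_2$ implies
\begin{equation}\label{prod}
\|\Delta_jG\|_2\lesssim2^{(1-r)j}\|\beta\|_{L^{3,\infty}}\|g\|_{(r)},\qquad j\le0,\quad\tfrac14\le r\le a<1 .
\end{equation}

\subsection{Estimates of the semigroup}
For $|\xi|\le1$, the semigroup generated by $\mathcal B(\xi)=-iv\cdot\xi-\CL$ has norm at most $Ce^{-c|\xi|^2t}$ on $L^2_v$; see \cite{UY}.

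\begin{lem}\label{Lsg}
Let $|\xi|\le1$, $\psi\in\mathcal N$, $|\psi|\le1$ and $\varphi(t)=e^{t\mathcal B(\xi)}\psi$. Then
\[
|\nu\varphi|_2+|\nabla_v\varphi|_2+|\xi|^{-1}\big(|\partial_t\varphi|_2+|\nu\bP^\perp\varphi|_2\big)+|\xi|^{-2}|\partial_t^2\bP\varphi|\lesssim e^{-c|\xi|^2t}.
\]
\end{lem}

\begin{proof}
With $\zeta=\nu+iv\cdot\xi$ we have $\varphi(t)=e^{-t\zeta}\psi+\int_0^te^{-(t-\tau)\zeta}\CK\varphi(\tau)\dd\tau$. The bounds on $\nu\CK$ and $\nabla_v\CK$ give the first two estimates. The third follows from $\partial_t\varphi=-ie^{t\mathcal B(\xi)}(v\cdot\xi\,\psi)$. The fourth follows from $\CL\varphi=-\partial_t\varphi-iv\cdot\xi\varphi$ and $|\nu\bP^\perp\varphi|_2\lesssim|\CL\varphi|_2$. The last follows from $\partial_t^2\bP\varphi=-i\bP(v\cdot\xi\,\partial_t\varphi)$.
\end{proof}

\subsection{Some useful lemmas}
Let $\Pi$ be the orthogonal projection onto the functions $p(v)\sqrt M$, where $p$ is a polynomial of degree at most $3$.

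\begin{lem}\label{Lell}
Let $m$ be $\mathcal N$-valued and let $\CT_0(m+g)=S$. If $m$, $M^{1/4}g$ and $\Pi S$ have locally integrable Fourier transforms in $(t,x)$, then
\begin{equation}\label{ell}
|\hat m(\tau,\xi)|\lesssim|M^{1/4}\hat g|_2+\frac{|\Pi\hat S|}{|\tau|+|\xi|}.
\end{equation}
For periodic functions with $[m]<\infty$, one has $[m]\lesssim[M^{1/4}g]+\|\Pi S\|_2$. The constants are absolute.
\end{lem}

\begin{proof}
A product of nonzero polynomials is nonzero. By compactness,
\[
|\Pi(\tau+v\cdot\xi)\hat m|=|(\tau+v\cdot\xi)\hat m|_2\gtrsim(|\tau|+|\xi|)|\hat m|.
\]
Applying $\Pi$ to the equation gives \eqref{ell}. For the second claim, apply \eqref{ell} to increments and use $|e^{iz\cdot(\tau,\xi)}-1|\le|\tau|+|\xi|$.
\end{proof}

For $\lambda\ge0$, let $\CG_\lambda=(\CT_E+\lambda+\nu)^{-1}$. In terms of the characteristic $(X(s),V(s))$ through $(t,x,v)$,
\[
\langle v\rangle^4\CG_\lambda S=\int_{-\infty}^te^{-\int_s^t\nu_\lambda}\,(\langle v\rangle^4S)(s,X(s),V(s))\dd s,
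\]
where $\nu_\lambda=\lambda+\nu-E\cdot v(\frac12+4\langle v\rangle^{-2})$. If $\|E\|_\infty$ is small, then $\nu_\lambda\ge\frac12(\lambda+\nu)$, and so
\begin{equation}\label{G}
\|\CG_\lambda S\|_\rw\le2\|(\lambda+\nu)^{-1}S\|_\rw .
\end{equation}
Operator norms in the next lemma refer to $\|\cdot\|_\rw$. We let $\|g\|_{\rm ul}$ be the supremum, over unit balls in $(t,x)$, of the $L^2$ norm of $|M^{1/4}g|_2$.

\begin{lem}\label{Lcomp}
For each $\eta\in(0,1)$ there is a finite-rank operator $\CK_0=\sum_i\langle\cdot,\psi_i\rangle\phi_i$, with $\phi_i,\psi_i\in C_c^\infty$, such that $\|\CK-\CK_0\|\le\eta$ and the following holds. Let $\|E\|_{L^\infty_tW^{1,\infty}}$ be small in terms of $\eta$. On the space $\mathcal Z$ of bounded functions of $(t,x)$ with values in $\operatorname{span}\{\phi_i\}$,
\[
\CK_0\CG_\lambda=\mathcal C_\lambda+\mathcal R_\lambda,\qquad\|\mathcal R_\lambda\|\le\eta,\qquad\|\mathcal C_\lambda g\|_\rw\le C_\eta\|g\|_{\rm ul},
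\]
uniformly in $\lambda\ge0$. The operators are norm continuous in $\lambda$. If $E$ is smooth and periodic in $(t,x)$, then $\mathcal C_\lambda$ is compact on functions with the same periods.
\end{lem}

\begin{proof}
The operator $\CK_0$ exists by the stated property of the kernels $k_i$. Let $\mathcal C_\lambda$ be the contribution of $L^{-1}\le t-s\le L$. The remainder has norm $O(L^{-1}+e^{-cL})$, which is at most $\eta$ for large $L$. We have
\[
X(s)=x-(t-s)v+\int_s^t(\tau-s)E(\tau,X(\tau))\dd\tau .
\]
If $L^2\|\nabla E\|_\infty$ is small, the integral has Lipschitz constant at most $(t-s)/2$ in $v$. Hence $v\mapsto X(s)$ is bi-Lipschitz. We make this change of variable in the integral against $\psi_i$. Then $\mathcal C_\lambda$ acts on the coefficients of $g$ through a bounded kernel supported in $|t-s|+|x-y|\le C_\eta$. This gives the bound. For smooth $E$, the kernel is continuous in $(t,x,t-s,y)$ on $L^{-1}\le t-s\le L$, and compactness follows from the Arzel\`a--Ascoli theorem. The parameter $\lambda$ enters only through $e^{-\lambda(t-s)}$.
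\end{proof}

\begin{lem}\label{Linf}
Let $\|E\|_{L^\infty_tW^{1,\infty}}$ be small and let $\lambda\ge0$. If $\|f\|_\rw<\infty$ and $(\CT_E+\lambda+\CL)f=S$ for all $t\in\R$, then
\[
\|f\|_\rw\le C\big(\|f\|_{\rm ul}+\|\nu^{-1}S\|_\rw\big)
\]
with an absolute constant $C$. On an interval $[0,T_1]$ the same holds with $\|f(0)\|_\rw$ added on the right.
\end{lem}

\begin{proof}
Put $g=\CK_0f$ and $S'=(\CK-\CK_0)f+S$. Then $f=\CG_\lambda(g+S')$ and $g=\mathcal C_\lambda g+\mathcal R_\lambda g+\CK_0\CG_\lambda S'$. For $\eta\le\frac12$ it follows that
\[
\|f\|_\rw\le C_\eta\|f\|_{\rm ul}+C\eta\|f\|_\rw+C\|\nu^{-1}S\|_\rw .
\]
Now fix $\eta$ small. On $[0,T_1]$, extend $g$ and $S'$ by zero and add the transported initial datum.
\end{proof}

We shall also use the damped equation
\begin{equation}\label{damp}
\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=Q(F,F)+\lambda(\mu-F),\qquad\mu=e^{\phi(x)}M,
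\end{equation}
where $\lambda\ge0$ and $\phi$ is smooth and bounded.

\begin{lem}\label{Lpos}
Let $\|E\|_\infty$ be small, and let $F$ solve \eqref{damp} with $\|f\|_\rw\le r_0$, either for all $t\in\R$, or for $t\ge0$ with $F(0)\ge0$. Then $F\ge0$.
\end{lem}

\begin{proof}
The negative part $g$ of $\sqrt M+f$ is supported in $|v|\ge R$, where $R\to\infty$ as $r_0\to0$. The chain rule gives
\[
(\CT_E+\lambda+\nu)g\le\mathbf 1_{|v|\ge R}\,\CK_2g+2\Gamma^+(|f|,g)+Cr_0\nu g .
\]
By \eqref{Gam} and \eqref{G}, $\|g\|_\rw\le C(R^{-1}+r_0)\|g\|_\rw$. Hence $g=0$.
\end{proof}

\section{Existence of time-periodic solutions}

\subsection{Entropy estimates}

\begin{lem}\label{Lent}
Let $F\ge0$ solve \eqref{damp} with $\|f\|_\rw<\infty$, and put $H=F\log(F/\mu)-F+\mu$. Then, in the sense of distributions,
\[
\partial_t\!\int H\dd v+\dv\!\int vH\dd v+D(F)+\lambda\int(F-\mu)\log\frac F\mu\dd v=(E-\nabla\phi)\cdot b .
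\]
\end{lem}

\begin{proof}
Formally this is the chain rule, since $(v\cdot\nabla_x+E\cdot\nabla_v)\log\mu=(\nabla\phi-E)\cdot v$. To justify the factor $\log F$, use $\log(F+\eta)$ and let $\eta\downarrow0$. Since $F\lesssim\sqrt M$, the transport terms, in weak form, and the loss terms converge by dominated convergence. The gain terms converge monotonically. Their limit is therefore locally integrable, which also justifies the symmetrization $D(F)=\frac14\int\{FF_*\}\{\log(FF_*)\}\dd\mathfrak c$.
\end{proof}

For small $m\in\mathcal N$, let $\CM_m$ be the Maxwellian with the same mass, momentum and energy as $M+\sqrt Mm$. Then
\[
\CM_m=M+\sqrt M\,(m+\Theta(m)),\qquad\Theta(m)=\tfrac12\bP^\perp(m^2/\sqrt M)+O(|m|^3).
\]
The map $\Theta$ is smooth with values in the Schwartz class, and $\bP\Theta=0$. For $\|f\|_\rw\le r_0$ we write
\begin{equation}\label{dec}
f=m+\Theta(m)+h,\qquad m=\bP f,\qquad\bP h=0 .
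\end{equation}
Since $Q(\CM_m,\CM_m)=0$,
\begin{equation}\label{Qh}
-\CL f+\Gamma(f,f)=-\CL h+\Gamma(2f-h,h).
\end{equation}

\begin{lem}\label{Lhel}
Let $F\ge0$, $|f|_\rw\le r_0$ and $\gamma=\sqrt F-\sqrt{\CM_m}$. Then
\[
|\gamma|_\nu+|M^{1/4}h|_2+|\Pi(M^{-1/2}Q(F,F))|\lesssim D(F)^{1/2}.
\]
\end{lem}

\begin{proof}
Write $\CM=\CM_m$. The inequality $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$ gives
\begin{equation}\label{sq}
D(F)\ge\int\{\sqrt{FF_*}\}^2\dd\mathfrak c=\int\{\gamma\sqrt{\CM_*}+\gamma_*\sqrt\CM+\gamma\gamma_*\}^2\dd\mathfrak c .
\end{equation}
Let $\bP_\CM$ be the analogue of $\bP$ for $\CM$. By translation and scaling, \eqref{coer} holds uniformly for $\CM$ near $M$. Also $\|\gamma\gamma_*\|_{L^2(\mathrm d\mathfrak c)}\lesssim|\gamma|_\nu^2$. Therefore
\[
|\gamma-\bP_\CM\gamma|_\nu\lesssim D(F)^{1/2}+|\gamma|_\nu^2 .
\]
For each collision invariant $\psi$, we have $2\int\psi\sqrt\CM\gamma\dd v=-\int\psi\gamma^2\dd v$. Hence $|\bP_\CM\gamma|_\nu\lesssim|\langle v\rangle^2\gamma|_2|\gamma|_2$. Since $\gamma^2\le|F-\CM|\lesssim r_0\sqrt M$, both quadratic terms can be absorbed. This bounds $|\gamma|_\nu$.

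The second bound follows from $\sqrt Mh=\gamma(\sqrt F+\sqrt\CM)$. The third follows from \eqref{sq} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{Lrig}
If $E\in L^2_{t,x}$, then every finite-dissipation solution satisfies $[m]\lesssim\cD(F)^{1/2}+\|E\|_2$.
\end{lem}

\begin{proof}
We have $\CT_0f=S:=M^{-1/2}(Q(F,F)-E\cdot\nabla_vF)$. By Lemma \ref{Lhel}, $|\Pi S|\lesssim D(F)^{1/2}+|E|$. Apply Lemma \ref{Lell} to $\chi_Rf$, decomposed as in \eqref{dec}. The map $\Theta$ has Lipschitz constant $O(r_0)$ on the relevant ball, so
\[
[\chi_Rm]\le Cr_0[\chi_Rm]+C\big(\cD(F)^{1/2}+\|E\|_2+R^{-1}\|m\|_{L^2(R/2<|x|<3R)}\big).
\]
We absorb the first term on the right. The last term tends to zero because $m\in L^6$. Fatou's lemma finishes the proof.
\end{proof}

\begin{lem}\label{Lh}
Let $\|E\|_\infty$ be small. Every periodic solution of \eqref{f} with $\|f\|_\rw\le r_0$ satisfies $\|h\|_\nu\lesssim[m]+\|E\|_2$.
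\end{lem}

\begin{proof}
The function $e=f-m^\flat-\Theta(m^\flat)$ has $\bP e=m-m^\flat$ and solves
\[
\CT_Ee+\CL e=\Gamma(2f-e,e)+S,\qquad|S|_2\lesssim|\nabla_{t,x}m^\flat|+|E|.
\]
Multiply by $e\exp(-\eta\langle x\rangle)$ and integrate over a period. The transport and nonlinear terms are at most $C(\eta+\|E\|_\infty+r_0)$ times the weighted integral of $|e|_\nu^2$. We use \eqref{coer} and \eqref{flat}, and let $\eta\to0$. This gives $\|e\|_\nu\lesssim[m]+\|E\|_2$. Finally, $|h-e|_\nu\lesssim|m-m^\flat|$.
\end{proof}

\subsection{The approximate problem}
Assume \eqref{H1}. Define $\phi\in L^6$ by $\nabla\phi=(\bar E-\mathbb P\bar E)_L$, and put $E'=E-\nabla\phi$. Then
\[
\|\phi\|_{L^6\cap W^{2,\infty}}+\|E'\|_*+\|E'\|_{L^\infty_tW^{1,\infty}}\lesssim\delta .
\]
Let $\phi_k=\chi_k\phi$, and let $E'_k$ be $\chi_k$ times a space-time mollification of $E'$ at scale $1/k$. These functions satisfy the same bounds, and $\|E'_k-E'\|_*\to0$. We regard them as functions on the torus of side $\ell=10k$, and set $E_k=E'_k+\nabla\phi_k$.

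\begin{prop}\label{Papp}
If $\delta_0$ is small, then \eqref{damp} with $E=E_k$, $\phi=\phi_k$ and $\lambda=\ell^{-2}$ has a periodic solution $F\ge0$ on the torus such that, uniformly in $k$,
\begin{equation}\label{app}
\|f\|_\rw+\|m\|_X\lesssim\delta,\qquad\cD(F)\le\iint E'_k\cdot b .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a priori bound.} Let $\Lambda$ be the absolute constant fixed in Step 2. Consider any periodic solution with $\ell^{-2}\le\lambda\le\Lambda$ and $\|f\|_\rw\le r_0$. It is nonnegative by Lemma \ref{Lpos}. Lemma \ref{Lent} and \eqref{pair} give
\[
\cD_\lambda:=\cD(F)+\lambda\iint\!\int(F-\mu)\log\frac F\mu\dd v=\iint E'_k\cdot b\lesssim\delta\|m\|_X .
\]
The second term of $\cD_\lambda$ dominates $\lambda\|M^{-1/4}(F-\mu)\|_2^2$. Consequently,
\[
\|\lambda\Pi(M^{-1/2}(F-\mu))\|_2\lesssim\cD_\lambda^{1/2},\qquad
\ell^{-1}\|m\|_2\lesssim\cD_\lambda^{1/2}+\ell^{-1}\|\phi_k\|_2\lesssim\cD_\lambda^{1/2}+\delta .
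\]
Repeat the proof of Lemma \ref{Lrig}, without cutoff and with the damping included in $S$. Together with \eqref{X}, this gives $\|m\|_X\lesssim\cD_\lambda^{1/2}+\delta$. Hence $\|m\|_X+\cD_\lambda^{1/2}\lesssim\delta$.

By \eqref{dec} and Lemma \ref{Lhel}, $\|f\|_{\rm ul}\lesssim\delta$. Lemma \ref{Linf} gives $\|f\|_\rw\le C\delta+C'\|f\|_\rw^2$ with $C'$ absolute. This proves \eqref{app} for all such solutions.

\emph{Step 2: degree.} With $\CK_0$ as in Lemma \ref{Lcomp}, set
\[
S_\lambda(f)=(\CK-\CK_0)f+\Gamma(f,f)+E_k\cdot v\sqrt M+\lambda(e^{\phi_k}-1)\sqrt M .
\]
On periodic pairs $(f,g)$ with $g\in\mathcal Z$, define
\[
\Psi_\lambda(f,g)=\big(\CG_\lambda(g+S_\lambda(f)),\ \CK_0\CG_\lambda(g+S_\lambda(f))\big).
\]
Its fixed points are the pairs $(f,\CK_0f)$ for which $F$ solves \eqref{damp}. We use the norm $\max\{\|f\|_\rw,A\|g\|_\rw\}$ and the closed ball of radius $r\le r_0$. On this ball, $\Psi_\lambda$ is the sum of the compact map $(0,\mathcal C_\lambda g)$ and a map with Lipschitz constant at most $C(A^{-1}+A\eta+Ar)$. Choose $A$ large, and then $\eta$ and $r$ small, so that this constant is at most $\frac14$.

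By \eqref{G}, $\|\CK_0\CG_\Lambda\|\le\frac14$ for a large absolute $\Lambda$. For small $\delta$, the map $\Psi_\Lambda$ therefore sends the ball into its interior, and $I-\Psi_\Lambda$ has degree one. By Step 1, there are no fixed points on the boundary for $\ell^{-2}\le\lambda\le\Lambda$. Homotopy invariance of the degree for strict set contractions \cite[\S9]{Dei} gives a fixed point at $\lambda=\ell^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $F_k$ be the solutions from Proposition \ref{Papp}. Along a subsequence, $\langle v\rangle^4f_k\to\langle v\rangle^4f$ weak-$*$ in $L^\infty$. By velocity averaging with a $v$-derivative in the source \cite{DL}, the averages of $F_k$ against test functions are bounded in $H^{1/4}_{\rm loc}$. They therefore converge strongly in $L^2_{\rm loc}$.

Testing against tensor products shows that $F_kF_{k*}$ converges weakly to $FF_*$. The same then holds for the primed products. The uniform Gaussian bound allows us to pass to the limit in the collision term, so $F\ge0$ solves \eqref{B}. The function $(x-y)\log(x/y)$ is convex, and hence $\cD(F)\le\liminf\cD(F_k)$. The bounds \eqref{app} pass to the limit and imply $\|m\|_6\lesssim\delta$.

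For $k\ge R$, \eqref{pair} gives $|\iint(E'_k-\chi_RE')\cdot b_k|\lesssim\|E'_k-\chi_RE'\|_*$. Letting $k\to\infty$ and then $R\to\infty$, we find
\[
\lim_k\iint E'_k\cdot b_k=\lim_R\iint\chi_RE'\cdot b=\mathcal W .
\]
The last equality holds because $E'-\tilde E-\mathbb P\bar E$ is the gradient of an $H^1$ function. Thus $F$ is a Leray solution. If $E$ is independent of time, we carry out the construction with time-independent functions.

For an arbitrary Leray solution, \eqref{EI}, \eqref{pair} and Lemma \ref{Lrig} give $\cD(F)^{1/2}+[m]\lesssim\delta$. Lemmas \ref{Linf}, \ref{Lhel} and \ref{Lh} then give
\begin{equation}\label{all}
\|f\|_\rw+\|m\|_6+[m]+\|h\|_\nu+\cD(F)^{1/2}\lesssim\delta .
\end{equation}
This completes the proof. \qed

\begin{rem}\label{Rcl}
The same passage to the limit gives a compactness property. If forces satisfying \eqref{H1} converge in the norm of \eqref{H1}, then any corresponding Leray solutions have a subsequence converging weakly to a Leray solution for the limit force.
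\end{rem}

\section{Asymptotic stability and uniqueness}

In this section $\delta$ is given by \eqref{H2}. Note that $\|E\|_*\lesssim\delta$.

\subsection{Estimates at high and low frequencies}
For a given coefficient $\mathfrak f$ and for $\vartheta\in\{0,1\}$, consider
\begin{equation}\label{lin}
\CT_Eg+\CL g=\Gamma(\mathfrak f,g)+\vartheta E\cdot v\sqrt M,\qquad g(0)=g_0 .
\end{equation}

\begin{prop}\label{Plin}
There is $\sigma>0$ such that, if $\delta+\sup_t\tn{\mathfrak f(t)}\le\sigma$, then \eqref{lin} has a global solution with
\begin{equation}\label{unif}
\sup_t\tn{g(t)}\lesssim\tn{g_0}+\vartheta\delta .
\end{equation}
It is unique among solutions for which $\|g(t)\|_\rw$ is locally bounded. If $\vartheta=0$, it satisfies \eqref{decay}.
\end{prop}

\begin{proof}
By \eqref{G} and \eqref{Gam}, the mild formulation is a contraction in the norm $\|e^{-\Lambda t}g\|_\rw$ for large $\Lambda$. This gives existence and uniqueness. The function $g-\bP(g_0)_L$ solves the same linear equation with a source $S$ such that $\nu^{-1/2}S\in L^\infty_tL^2_{x,v}$. An energy estimate with the weight $\exp(-\eta\langle x\rangle)$, $\eta\to0$, shows that this function is locally bounded in time in $L^2_{x,v}$. Thus $\|g(t)\|_{(r)}$ is locally bounded for every $r\ge0$ for which it is finite initially.

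Put $n=\bP g_L$ and $e=g-n$. The interpolation inequality after \eqref{Gam} shows that $|\mathfrak f|_\nu+|E|$ is $O(\sigma)$ in $L^{3,\infty}\cap L^\infty$. At each time we therefore have
\begin{equation}\label{src}
\|\nu^{-1/2}\Gamma(\mathfrak f,g)\|_2+\|Eg\|_2\lesssim\sigma(\|\nabla n\|_2+\|e\|_\nu),\qquad
\|\nabla_{t,x}n\|_2\lesssim\|g\|_{(a)}+\vartheta\delta .
\end{equation}
The bound on $\partial_tn$ is obtained by projecting \eqref{lin}.

\emph{Step 1: high frequencies and the microscopic part.} Set $d=\|\nabla n\|_2^2+\vartheta\delta^2$. Since $e$ is orthogonal to $\partial_tn$, testing \eqref{lin} with $e$ gives, for any $\eta>0$,
\[
\frac{\mathrm d}{\mathrm dt}\|e\|_2^2+c\|\bP^\perp e\|_\nu^2\le(\eta+C\sigma)\|e\|_\nu^2+C_\eta d .
\]
Next apply \eqref{ell} to $\mathbf 1_{[t_1,t_2]}(g-g_L)$. The source contains Dirac masses at $t_1$ and $t_2$. They are controlled because $\int(|\tau|+|\xi|)^{-2}\dd\tau\le2$ for $|\xi|\ge1$. We obtain
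\[
\int_{t_1}^{t_2}\|\bP e\|_2^2\lesssim\|e(t_1)\|_2^2+\|e(t_2)\|_2^2+\int_{t_1}^{t_2}\big(\|\bP^\perp e\|_\nu^2+\sigma^2\|e\|_\nu^2+d\big).
\]
Add a small multiple of this to the integrated energy inequality, and then take $\eta$ and $\sigma$ small. This gives
\[
\|e(t_2)\|_2^2+\int_{t_1}^{t_2}\|e\|_2^2\le C\|e(t_1)\|_2^2+C\int_{t_1}^{t_2}d\qquad(0\le t_1\le t_2).
\]
Averaging over the initial time, we get $\|e(t+L)\|_2^2\le C^2L^{-1}\|e(t)\|_2^2+C_L\int_t^{t+L}d$. For a fixed large $L$, iteration yields
\begin{equation}\label{high}
\|e(t)\|_2^2\lesssim e^{-ct}\|e(0)\|_2^2+\int_0^te^{-c(t-\tau)}\big(\|n(\tau)\|_{\dot B^a_{2,\infty}}^2+\vartheta\delta^2\big)\dd\tau .
\end{equation}

\emph{Step 2: low frequencies.} With $\psi$ and $\varphi$ as in Lemma \ref{Lsg}, we have
\[
\langle\hat g(t),\psi\rangle=\langle\hat g_0,\varphi(t)\rangle+\int_0^t\langle\hat S(\tau),\varphi(t-\tau)\rangle\dd\tau,
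\]
where $S=\Gamma(\mathfrak f,g)-E\cdot\sD e-\bar E\cdot\sD n-\tilde E\cdot\sD n+\vartheta E\cdot v\sqrt M$. We estimate the terms on the block $j\le0$.

The collision term pairs only with $\bP^\perp\varphi$, so it gains a factor $2^j$. It is then bounded by \eqref{Gam} and \eqref{prod}. In the second term we move $\sD$ onto $\varphi$ and use $\|Ee\|_1\lesssim\sigma\|e\|_2$. The third term is at most $C\sigma\|n\|_{\dot B^{3/2}_{2,1}}\lesssim\sigma\|g\|_{(a)}$ in $\dot B^{-3/2}_{2,\infty}$.

For the fourth term, let $U=\int_0^t\tilde E$, which is $O(\sigma)$ in $L^\infty_t(L^2\cap L^\infty)$. Integration by parts in $\tau$ leaves a boundary term at $\tau=t$ and two integrals. One contains $U\cdot\sD\partial_\tau n$, which is bounded in $L^1_x$ by \eqref{src}. The other contains $\partial_t\varphi$ and is treated like the collision term.

In the last term, $\bar E$ contributes $4^{-j}\|\Delta_j\bar E\|_2\le\delta2^{-j/2}$. For $\tilde E$ we integrate by parts twice, using periodic primitives. The bound on $\partial_t^2\bP\varphi$ shows that its contribution is $O(\delta)$. Altogether,
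\begin{align}\label{low}
\|\Delta_jn(t)\|_2\lesssim{}&e^{-c4^jt}\|\Delta_jg_0\|_2+\vartheta\delta2^{-j/2}+\|\Delta_j(U\cdot\sD n)(t)\|_2\nonumber\\
&+\sigma\int_0^te^{-c4^j(t-\tau)}\Big(\inf_{1/4\le r\le a}2^{(2-r)j}\|g\|_{(r)}+2^{3j/2}\|g\|_{(a)}\Big)\dd\tau .
\end{align}
Multiply by $2^{j/2}$, take $r=\frac12$, and apply \eqref{prod} to the boundary term. With \eqref{high} and Lemma \ref{Linf}, this proves \eqref{unif}.

\emph{Step 3: decay.} Let $\vartheta=0$ and $s_1=\max\{s_0,\frac14\}$. For a finite $T_1$, put
\[
Y=\sup_{t\le T_1}\ \sup_{s_1\le r\le a}(1+t)^{(r-s_0)/2}\|g(t)\|_{(r)} .
\]
Multiply \eqref{low} by $2^{sj}$, where $s_0\le s\le a$. We use $2^{\beta j}e^{-c4^jt}\lesssim(1+t)^{-\beta/2}$ for $\beta\ge0$ and $j\le0$. The initial term is at most $CI(1+t)^{-(s-s_0)/2}$.

On $[0,t/2]$, take $r=s_1$. Since $s_1-s_0\le\frac74$ and $a>\frac12$,
\[
\int_0^{t/2}\|g\|_{(s_1)}\lesssim Y(1+t)^{1-(s_1-s_0)/2},\qquad
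\int_0^{t/2}\|g\|_{(a)}\lesssim Y(1+t)^{(3/2+s_0)/2}.
\]
On $[t/2,t]$, take $r=\max\{s,\frac12\}$. Both terms of the integrand are then at most $2^{(2-r)j}\|g\|_{(r)}$, and $2^{(s+2-r)j}\min\{t,4^{-j}\}\le t^{(r-s)/2}$. Thus the integral contributes at most $C\sigma Y(1+t)^{-(s-s_0)/2}$. If $s\ge-\frac34$, the boundary term obeys the same bound, by \eqref{prod} with $r=\max\{s,s_1\}$.

With \eqref{high}, we obtain $Y\lesssim I+\sigma Y$. This proves the first estimate of \eqref{decay} for $s\ge-\frac34$. If $s_0\le s<-\frac34$, interpolation now gives $\|n(t)\|_2\lesssim I(1+t)^{s_0/2}$. We then bound the boundary term by $\|U\cdot\sD n\|_1\lesssim\|n\|_2$.

Finally, apply Lemma \ref{Linf} to $(t_0+t)^{(a-s_0)/2}g$ on $[0,T_1]$. For a large fixed $t_0$, the derivative of the weight is absorbed. This gives the second estimate of \eqref{decay}.
\end{proof}

\subsection{The Cauchy problem and Serrin's construction}
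Let $f^0=0$, and let $f^{k+1}$ solve \eqref{lin} with $\mathfrak f=f^k$, $\vartheta=1$ and datum $f_0$. By \eqref{unif}, $\sup_t\tn{f^k}\lesssim\tn{f_0}+\delta$. By \eqref{G} and \eqref{Gam}, the iteration contracts in $\|e^{-\Lambda t}\cdot\|_\rw$. Its limit solves \eqref{f} and obeys the same bound. The same contraction estimate gives uniqueness for $\|f\|_\rw\le r_0$, and Lemma \ref{Lpos} gives $F\ge0$.

The difference of two such solutions solves \eqref{lin} with $\vartheta=0$ and with $\mathfrak f$ equal to their sum. It therefore satisfies \eqref{decay}. For the solution $f$ with zero datum, we obtain
\[
\|f(t+kT)-f(t)\|_\rw\lesssim\delta(1+t)^{-(a-1/2)/2},\qquad k\ge0 .
\]
Hence $f(\cdot+kT)$ converges to a periodic solution $f_T$ with $\sup_t\tn{f_T}\lesssim\delta$. The stability assertion of Theorem \ref{T2} follows from Proposition \ref{Plin}. By \eqref{src}, we also have $[\bP f_T]\lesssim\delta$.

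\subsection{Proof of Theorem \ref{T2}}
Leray solutions exist by Theorem \ref{T1}. It remains to show that any Leray solution $f_2$ equals $f_1=f_T$. Decompose both as in \eqref{dec}. By \eqref{all}, Lemma \ref{Lh} and the preceding subsection,
\[
\|f_i\|_\rw+\|m_i\|_6+[m_i]+\|h_i\|_\nu+\|m_1\|_{L^\infty_tL^{3,\infty}}\lesssim\delta .
\]
Set
\[
g=f_2-f_1,\quad m=m_2-m_1,\quad h=h_2-h_1,\quad q=\frac{(m^\flat)^2}{2\sqrt M},\quad\CA=[m]+\|h\|_\nu\lesssim\delta .
\]

\emph{Step 1: the equation for the difference.} By \eqref{X} and \eqref{mult}, the function $(|m_1|+|h_1|_\nu+|E|+|m|^2)|m|$ is $O(\delta\CA)$ in $L^2$. Also, $\Theta(m_2)-\Theta(m_1)-\Theta(m)=O(|m_1||m|)$. Therefore
\begin{equation}\label{gdec}
g=m+\bP^\perp q+h+r=m^\flat+\bP^\perp q+r',\qquad\bP r=0,\quad\|r\|_\nu\lesssim\delta\CA,\quad\|r'\|_\nu\lesssim\CA .
\end{equation}
By \eqref{Qh},
\begin{equation}\label{geq}
\CT_Eg=-\CL h+S,\qquad S=\Gamma(2f_2-h_2,h)+\Gamma(2g-h,h_1),
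\end{equation}
where $\bP S=0$ and $\|\nu^{-1/2}S\|_2\lesssim\delta\CA$. Since $[q]\lesssim\delta\CA$, Lemma \ref{Lell} gives $[m]\lesssim\|h\|_\nu+\delta\CA$. Hence $\CA\lesssim\|h\|_\nu$.

\emph{Step 2: a corrected energy.} Pair \eqref{geq} with $g-q$, whose microscopic part is $h+r$. The right side becomes $-\langle\CL h,h\rangle$ plus a function of size $O(\delta\CA^2)$ in $L^1_{t,x}$. On the left, we use the identity
\[
(g-q)\CT_0g=\CT_0\big(\tfrac12g^2-gq+\tfrac23m^\flat q\big)+(g-m^\flat)\CT_0q .
\]
By \eqref{gdec}, the last term has $L^1$ norm at most
\[
C\big(\|m^\flat\|_6^3+\|m^\flat\|_\infty\|r'\|_2\big)\|\nabla_{t,x}m^\flat\|_2\lesssim\CA^3 .
\]
Integration by parts in $v$ gives
\[
\langle E\cdot\sD g,g-q\rangle=-\tfrac12E\cdot\langle vm^\flat,m^\flat\rangle+|E|\,O\big(|m^\flat|^3+|m^\flat||r'|_\nu+|r'|_\nu^2\big).
\]
The error is $O(\delta\CA^2)$ in $L^1$. The integral of the first term against $\chi_R$ is also $O(\delta\CA^2)$, by \eqref{pair} and $\|\langle vm^\flat,m^\flat\rangle\|_X\lesssim\CA^2$. We conclude that
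\begin{equation}\label{flux}
c\|h\|_\nu^2\le C\delta\CA^2+\liminf_{R\to\infty}\iint\nabla\chi_R\cdot\Psi,\qquad
\Psi=\int v\big(\tfrac12g^2-gq+\tfrac23m^\flat q\big)\dd v .
\end{equation}

\emph{Step 3: the flux at infinity.} Write $G\equiv0$ if $R^{-1}\iint_{R<|x|<2R}|G|\to0$. By H\"older's inequality, this holds if $G\in L^p$ for some $1\le p\le\frac32$. It also holds if $|G|\le|m_1|G'$ with $G'\in L^3$, because $\|m_1\|_{L^{3/2}(|x|<2R)}\lesssim R$. Introduce the cubic polynomial
\[
J(m)=\int v\Big(\frac{m^2}2+\frac m2\,\bP^\perp\frac{m^2}{\sqrt M}-\frac{m^3}{6\sqrt M}\Big)\dd v .
\]
By \eqref{gdec}, $\Psi\equiv J(m^\flat)\equiv J(m)$.

We compare this with the entropy flux $\Phi=\int vH(F_2|M)\dd v$, where $H(F|G)=F\log(F/G)-F+G$. With $\CM=\CM_{m_2}$,
\[
H(F_2|M)=H(F_2|\CM)+(F_2-\CM)\log(\CM/M)+H(\CM|M).
\]
We have $0\le H(F_2|\CM)\lesssim|F_2-\CM|^{3/2}\CM^{-1/2}$. Taylor expansion of the last term gives
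\[
\Phi=J(m_2)+O\big(|h_2|_2^{3/2}+|h_2|_2|m_2|+|m_2|^4\big)\equiv J(m_2).
\]
The cubic parts of $J(m_2)$ and $J(m)$ differ by $O(|m_1|(|m_1|^2+|m_2|^2))\equiv0$. With the pressures $p_i=\rho_i+\theta_i$, the quadratic parts differ by
\begin{equation}\label{bp}
b_1p_2+(b_2-b_1)p_1 .
\end{equation}
The time-averaged momentum equation for either solution reads
\begin{equation}\label{mom}
\nabla\bar p+\dv\bar\Sigma=\bar E+\overline{\rho E},\qquad\Sigma=\langle v\otimes v\sqrt M,\Theta(m)+h\rangle .
\end{equation}
For $f_2$ we have $\Sigma\in L^2+L^3$ and $\rho E\in L^{3/2}$. Since $\bar E\in\dot H^{-1}$ and $\bar p_2\in L^6$, it follows that $\bar p_2\in L^2+L^3$. For $f_1$ we have $m_1\in L^4$, so $\Sigma\in L^2$. Moreover $\overline{\rho_1E}\in L^{6/5,2}\subset\dot H^{-1}$. Hence $\bar p_1\in L^2$. Finally, $p_i-\bar p_i\in L^2$ by \eqref{flat}. Thus \eqref{bp} is $\equiv0$, and $\Psi\equiv\Phi$.

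By Lemma \ref{Lent} and \eqref{EI},
\[
\lim_{R\to\infty}\iint\nabla\chi_R\cdot\Phi=\lim_{R\to\infty}\iint\chi_R\big(D(F_2)-E\cdot b_2\big)=\cD(F_2)-\mathcal W\le0 .
\]
Step 1 and \eqref{flux} now give $\CA^2\lesssim\delta\CA^2$. Hence $\CA=0$ and $f_2=f_1$. \qed

\section{Sharpness of the two exponents}

\subsection{Proof of Theorem \ref{T3}(i)}
For $j\ge1$, choose a real solenoidal Schwartz field $\psi_j$ with spectrum in $2^{-j-1}<|\xi|<2^{-j}$, such that $\|\psi_j\|_2=1$ and $\|\psi_j\|_3\le4^{-j}$. By the Hausdorff--Young inequality, it suffices to give the spectrum small measure. The field
\[
E=\sum_{j\ge1}j^{-1/2}2^{-j}\psi_j
\]
belongs to the stated spaces.

Suppose that $\eta E$, with $\eta\ne0$, has a finite-dissipation solution. By Lemmas \ref{Lhel} and \ref{Lrig}, the tensor $\Sigma$ in \eqref{mom} differs by an $L^2$ function from $\langle v\otimes v\sqrt M,\Theta(m^\flat)\rangle$. The gradient of the latter is $O(|m^\flat||\nabla m^\flat|)$, which lies in $L^{3/2}$. Also $\rho E\in L^{3/2}$. Hence, for all solenoidal Schwartz fields $\psi$,
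\[
\Big|\int E\cdot\psi\dd x\Big|\le C\big(\|\nabla\psi\|_2+\|\psi\|_3\big).
\]
Take $\psi=\sum_{j\le k}j^{-1/2}2^j\psi_j$, and put $H_k=\sum_{j\le k}1/j$. We obtain $H_k\le C(H_k^{1/2}+1)$, which is false for large $k$. \qed

\subsection{The Navier--Stokes limit}
Let $V$ be the space of solenoidal fields in $\dot H^1(\R^3)$, with scalar product $(u,w)=\int\nabla u:\nabla w$ and norm $\|\cdot\|$. Set
\[
A=(v\otimes v-\tfrac13|v|^2I)\sqrt M,\qquad B=\tfrac12v(|v|^2-5)\sqrt M,\qquad\kappa=\langle A_{12},\CL^{-1}A_{12}\rangle>0 .
\]

\begin{prop}\label{Plim}
Let $\varepsilon\to0$, and let $G_\varepsilon\to G$ in a finite-dimensional subspace of $C_c^\infty$. Let $F_\varepsilon$ be stationary Leray solutions for the forces $\varepsilon^3G_\varepsilon(\varepsilon x)$. Then $\varepsilon^{-1}b_\varepsilon(\cdot/\varepsilon)$ is bounded in $L^6$. A subsequence converges in $L^2_{\rm loc}$ to some $u\in V$ with
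\begin{equation}\label{NS}
-\kappa\Delta u+\dv(u\otimes u)+\nabla\pi=G,\qquad\kappa\|u\|^2\le\int G\cdot u .
\end{equation}
\end{prop}

\begin{proof}
We use the variable $y=\varepsilon x$ and set $\mathsf m_\varepsilon=\varepsilon^{-1}m_\varepsilon$ and $\mathsf h_\varepsilon=\varepsilon^{-2}h_\varepsilon$. Estimate \eqref{all} holds with $\delta=O(\varepsilon^{1/2})$. Hence $\mathsf h_\varepsilon$ is bounded in $\|\cdot\|_\nu$, and $\mathsf m_\varepsilon$ is bounded in $L^6$. By \eqref{flat}, $\mathsf m_\varepsilon$ is the sum of a family bounded in $\dot H^1$ and a family of size $O(\varepsilon)$ in $L^2$. Along a subsequence, $\mathsf h_\varepsilon\rightharpoonup\mathsf h$, and $\mathsf m_\varepsilon\to\mathsf m\in\dot H^1$ in $L^p_{\rm loc}$ for $p<6$. Let $u$ and $\theta$ be the momentum and temperature components of $\mathsf m$.

Insert \eqref{Qh} into \eqref{f} and divide by $\varepsilon^2$. Since $\|f_\varepsilon\|_\rw\to0$, the limit is $v\cdot\nabla\mathsf m=-\CL\mathsf h$. Thus $\dv u=0$ and $\mathsf h=-\CL^{-1}(A:\nabla u+B\cdot\nabla\theta)$. By isotropy and parity,
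\[
\langle A,\mathsf h\rangle=-\kappa(\nabla u+\nabla u^{\mathsf T}),\qquad\int\langle\CL\mathsf h,\mathsf h\rangle\dd y\ge\kappa\|u\|^2 .
\]
Moreover, $\varepsilon^{-2}\langle A,\Theta(m_\varepsilon)\rangle\to u\otimes u-\frac13|u|^2I$ in $L^1_{\rm loc}$. Dividing \eqref{mom} by $\varepsilon^3$ and testing with solenoidal fields gives the equation in \eqref{NS}.

By Lemma \ref{Lhel}, $\varepsilon^{-2}\gamma_\varepsilon$ is bounded in $L^2_{y,v}$. It converges weakly to $\mathsf h/2$, because $F_\varepsilon$ and $\CM_{m_\varepsilon}$ tend to $M$ uniformly. Hence $\varepsilon^{-2}\{\sqrt{F_\varepsilon F_{\varepsilon*}}\}$ converges weakly on compact sets to $\frac12\{\mathsf h\sqrt{M_*}+\mathsf h_*\sqrt M\}$. As in \cite{BGL}, we use lower semicontinuity. By \eqref{coer}, \eqref{sq} and \eqref{EI},
\[
\int\langle\CL\mathsf h,\mathsf h\rangle\dd y\le\liminf\varepsilon^{-4}\int D(F_\varepsilon)\dd y\le\int G\cdot u\dd y .\qedhere
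\]
\end{proof}

\subsection{A steady flow of negative index}
For a bounded solenoidal field $U$ with compact support, define a compact operator on $V$ by
\[
(\sB_Uw,\psi)=-\int(U\otimes w+w\otimes U):\nabla\psi .
\]
Suppose that $\sB$ is compact on a Hilbert space and $I+\sB$ is invertible. The Leray--Schauder index of $I+\sB$ is $(-1)^k$, where $k$ counts the real eigenvalues of $\sB$ below $-1$ with algebraic multiplicity. The index is multiplicative and homotopy invariant \cite{Dei}.

We use the following finite-dimensional formula. Inside any given dense subspace, choose a finite-dimensional $Z$ whose orthogonal projection satisfies $\|\sB-P_Z\sB P_Z\|\le\frac12$. For $\beta=\|\sB\|$, the operator $\mathsf A=I+\sB+\beta P_Z$ satisfies
\begin{equation}\label{co}
(\mathsf Aw,w)\ge\tfrac12\|w\|^2 .
\end{equation}
The segment from $I$ to $\mathsf A$ consists of invertible operators, so $\mathsf A$ has index $1$. Therefore
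\begin{equation}\label{ind}
\operatorname{ind}(I+\sB)=\operatorname{sign}\det\nolimits_Z(I-\beta P_Z\mathsf A^{-1})=\operatorname{sign}\det\nolimits_Z\big(I+\beta P_Z(I+\sB)^{-1}\big).
\end{equation}
The first determinant is nonzero exactly when $I+\sB$ is invertible.

\begin{lem}\label{Lind}
There are a solenoidal $U\in C_c^\infty(\R^3)$ and a closed subgroup $\mathfrak G\subset O(3)$ fixing $U$, such that $I+\sB_U$ is invertible with index $-1$ on the space $V^{\mathfrak G}$ of invariant fields.
\end{lem}

\begin{proof}
\emph{Step 1: a columnar vortex.} Let $V_\infty$ consist of the $w\in H^1(\R^2_y;\R^3)$ with $\partial_1w_1+\partial_2w_2+w_3=0$, with the $H^1$ norm. We identify $w$ with the solenoidal field $(w_1\cos\zeta,w_2\cos\zeta,w_3\sin\zeta)$ on $\R^2\times(\R/2\pi\mathbb Z)$. For a planar field $W(y)$, let $\sB_\infty$ be the analogue of $\sB_W$ on $V_\infty$. In polar coordinates $(\varrho,\varphi)$, take
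\[
W=\varrho\,\Omega(\varrho)e_\varphi,\qquad\Omega=\varrho^{-2}\mathbf 1_{(1,2)} .
\]
Then $\sB_\infty$ commutes with the rotations of the plane.

A rotation-invariant field is determined by its horizontal part $\mathsf u(\varrho)e_\varrho+\mathsf v(\varrho)e_\varphi$. For such a field,
\[
\dv(W\otimes w+w\otimes W)=\big(-2\Omega\mathsf v\,e_\varrho+\varrho^{-1}(\varrho^2\Omega)'\mathsf u\,e_\varphi\big)\cos\zeta .
\]
Let $\mathcal H=-\partial_\varrho^2-\varrho^{-1}\partial_\varrho+\varrho^{-2}+1$. The Stokes solution operator acts as $\mathcal H^{-1}$ on the azimuthal component. It acts as $\mathcal H^{-2}$ on the radial component, since the solenoidal projection multiplies a horizontal gradient by $(1-\Delta_y)^{-1}$. With respect to $\varrho\dd\varrho$, the kernel of $\mathcal H^{-1}$ is
\[
\mathsf g(\varrho,\varrho')=I_1(\min\{\varrho,\varrho'\})\,K_1(\max\{\varrho,\varrho'\}),
\]
where $I_1$ and $K_1$ are the modified Bessel functions. Thus $\sB_\infty(\mathsf u,\mathsf v)=(\sB'\mathsf v,\sB''\mathsf u)$, with
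\[
\sB'\mathsf v=-2\mathcal H^{-2}(\Omega\mathsf v),\qquad\sB''\mathsf u=\mathsf u(1)\mathsf g(\cdot,1)-\mathsf u(2)\mathsf g(\cdot,2).
\]
Let $\mathsf k$ be the kernel of $\mathcal H^{-2}\Omega\mathcal H^{-1}$. The nonzero eigenvalues of $\sB'\sB''$ are those of the matrix $(2(-1)^j\mathsf k(i,j))_{i,j=1,2}$.

Write $\mathsf g(x,y)=K_1(x)K_1(y)\min\{\frac{I_1}{K_1}(x),\frac{I_1}{K_1}(y)\}$, and note that $I_1/K_1$ is strictly increasing. For $x_1<x_2$ and $y_1<y_2$, it follows that $\det(\mathsf g(x_i,y_j))\ge0$. The inequality is strict if $\max\{x_1,y_1\}<\min\{x_2,y_2\}$. By the Cauchy--Binet formula, $\det(\mathsf k(i,j))$ is an integral of products of three such minors. The integrand is positive when the first points lie in $(1,\frac32)$ and the second points lie in $(\frac32,2)$. Hence $\det(\mathsf k(i,j))>0$, and the matrix above has negative determinant.

So $\sB'\sB''$ has exactly one positive eigenvalue $\lambda_+$, and it is simple. The same holds for $\sB''\sB'$. The map $(\mathsf u,\mathsf v)\mapsto(\mathsf u,-\mathsf v)$ conjugates $\sB_\infty$ to $-\sB_\infty$. Therefore, on invariant fields, $-\sqrt{\lambda_+}$ is the only negative eigenvalue of $\sB_\infty$, and it is simple.

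On the orthogonal complement, each generalized eigenspace of a nonzero real eigenvalue is a real representation of $SO(2)$ without nonzero fixed vectors. Its dimension is therefore even. Multiply $W$ by a number larger than $\lambda_+^{-1/2}$ and outside a discrete set. Then $I+\sB_\infty$ is invertible with index $-1$. Since $\sB_\infty$ depends continuously on $W\in L^4$, we may also mollify $W$.

\emph{Step 2: a vortex ring.} Use cylindrical coordinates $(r,\alpha,x_3)$. For an integer $l\ge0$, let $V_l\subset V$ consist of the fields
\[
(w_1e_r+w_2e_3)\cos l\alpha+w_3e_\alpha\sin l\alpha,\qquad w_i=w_i(r,x_3).
\]
For large $l$, set $y=(r-l,x_3)$ and $U_l=\frac lr(W_1(y)e_r+W_2(y)e_3)$. This is a smooth solenoidal field with compact support. It is invariant under the group $O(2)$ generated by the rotations about the axis and by $\alpha\mapsto-\alpha$. Let $\sB_l$ be the restriction of $\sB_{U_l}$ to $V_l$. After division by $\pi l$, the squared norm on $V_l$ is
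\[
\int_{r>0}\Big(|\nabla_yw|^2+\frac{(lw_1+w_3)^2+l^2w_2^2+(lw_3+w_1)^2}{r^2}\Big)\frac rl\dd y,
\]
and the divergence constraint is $\partial_1w_1+w_1/r+\partial_2w_2+(l/r)w_3=0$.

On bounded sets of $y$, all coefficients converge to those of Step 1. This has three consequences.
\begin{itemize}
\item A bounded sequence $w^l\in V_l$ has a subsequence converging weakly in $H^1_{\rm loc}$ to some $w\in V_\infty$, with $\|w\|\le\liminf\|w^l\|$.
\item For two such convergent sequences, $(\sB_lw^l,\psi^l)\to(\sB_\infty w,\psi)$, by Rellich's theorem.
\item Each $\psi$ in the dense subspace $V_\infty\cap C_c^\infty$ is a $C^\infty$ limit of fields $\psi^l\in V_l$ with support in a fixed compact set. To obtain them, keep $\psi_1$ and $\psi_2$ and solve the constraint for the third component.
\end{itemize}
Choose $Z\subset V_\infty\cap C_c^\infty$ and $\beta$ so that \eqref{co} holds for $\mathsf A_\infty=I+\sB_\infty+\beta P_Z$. Let $(z_i)$ be an orthonormal basis of $Z$, and put $\mathsf A_l=I+\sB_l+\beta\sum_i(\cdot,z_i^l)z_i^l$. If $\|w^l\|=1$ and $w^l\rightharpoonup w$, then
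\[
(\mathsf A_lw^l,w^l)\to1+(\mathsf A_\infty w,w)-\|w\|^2\ge\tfrac12 .
\]
So $\mathsf A_l$ is uniformly coercive for large $l$. It follows that $\mathsf A_l^{-1}z_i^l\rightharpoonup\mathsf A_\infty^{-1}z_i$. Hence the determinants $\det(\delta_{ij}-\beta(\mathsf A_l^{-1}z_i^l,z_j^l))$ converge to the first determinant in \eqref{ind} for $\sB_\infty$, which is negative. Thus $I+\sB_l$ is invertible with index $-1$ for large $l$.

\emph{Step 3: the symmetry group.} Fix such a field $U=U_l$. After a small change of its amplitude, $I+\sB_U$ is invertible on all of $V$. Let $\iota_k$ be its index on $V_k$. Then $\iota_l=-1$, while $\iota_k=1$ for all large $k$ by compactness. If $\iota_0=-1$, take $\mathfrak G=O(2)$, so that $V^{\mathfrak G}=V_0$. Otherwise, let $k$ be the largest integer with $\iota_k=-1$. Let $\mathfrak G$ be generated by the reflection and the rotation through $2\pi/k$. Then $V^{\mathfrak G}=\bigoplus_{j\ge0}V_{jk}$, and the index is $\prod_j\iota_{jk}=-1$.
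\end{proof}

\subsection{Proof of Theorem \ref{T3}(ii)}
We divide velocities by $\kappa$ and forces by $\kappa^2$, so that \eqref{NS} has viscosity $1$. Take $U$ and $\mathfrak G$ from Lemma \ref{Lind}. Choose $Z\subset V^{\mathfrak G}\cap C_c^\infty$ and $\beta$ so that \eqref{co} holds for $\sB_U$ on $V^{\mathfrak G}$. Put $\mathsf L=P_Z(I+\sB_U)^{-1}|_Z$. By \eqref{ind}, $\det(I+\beta\mathsf L)<0$. For $z\in Z$, define
\[
G_z=-\Delta U+U\cdot\nabla U-\Delta z\in C_c^\infty .
\]
Let $u\in V^{\mathfrak G}$ satisfy \eqref{NS} with $G=G_z$, and put $w=u-U$. Test the equation with $U$ and subtract the result from the energy inequality. This gives $((I+\sB_U)w,w)\le(z,w)$. With $p=P_Zw$, \eqref{co} then yields
\begin{equation}\label{rel}
\tfrac12\|w\|^2\le(z+\beta p,p).
\end{equation}
Let $\mathcal S\subset Z\times Z$ be the set of all pairs $(z,p)$ that arise in this way. It has three properties.

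(a) If $z+\beta p=0$, then $z=p=0$. This follows from \eqref{rel}.

(b) There is $R_0$ such that $\|z\|<R_0$ whenever $z+\tau\beta p=0$ for some $\tau\in[0,1]$. Indeed, in this case $(z,u)=-\tau\beta(p,p+U)\le\frac\beta4\|U\|^2$. The energy inequality then bounds $u$, and hence $p$ and $z$.

(c) As $(z,p)\to0$ in $\mathcal S$, we have $p=\mathsf Lz+o(\|z\|+\|p\|)$. Indeed, set $\eta=\|z\|+\|p\|$. By \eqref{rel}, $w/\eta$ is bounded in $V^{\mathfrak G}$. The quadratic term in the equation for $w/\eta$ tends to zero. So every weak limit $(z_*,w_*)$ of $(z,w)/\eta$ satisfies $(I+\sB_U)w_*=z_*$.

Let $\mathcal U=\{G_z:\|z\|\le R_0\}$. Suppose that, along a sequence $\varepsilon\to0$, the stationary Leray solution is unique for every $G\in\mathcal U$. It exists by Theorem \ref{T1}. Let $u_\varepsilon(z)$ be its rescaled momentum, as in Proposition \ref{Plim}. By uniqueness, it is $\mathfrak G$-invariant. Put $p_\varepsilon(z)=P_Z(u_\varepsilon(z)-U)$, where $P_Z$ is extended to distributions by integration by parts. By uniqueness and Remark \ref{Rcl}, $p_\varepsilon$ is continuous. By Proposition \ref{Plim}, these maps are uniformly bounded, and every limit point of their graphs as $\varepsilon\to0$ lies in $\mathcal S$.

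By (b), for small $\varepsilon$ the map $z\mapsto z+\beta p_\varepsilon(z)$ has Brouwer degree $1$ on $\|z\|<R_0$. In particular, it has zeros. By (a), both $z$ and $p_\varepsilon(z)$ tend to $0$ uniformly over these zeros. Hence the degree is $1$ on any fixed smaller ball about the origin, once $\varepsilon$ is small.

Fix $\eta\in(0,1)$ with $2\eta\beta\|(I+\beta\mathsf L)^{-1}\|<1$. By (c), there is $r_1\in(0,R_0)$ such that $\|p-\mathsf Lz\|\le\eta\|z\|$ for all $(z,p)\in\mathcal S$ with $\|z\|,\|p\|\le r_1$. Put $r_2=r_1/(2+2\|\mathsf L\|)$. No point of $\mathcal S$ has $\|z\|\le r_2$ and $\|p\|=r_1$. Thus, for small $\varepsilon$, $\|p_\varepsilon\|\ne r_1$ on the ball $\|z\|\le r_2$. This ball is connected and contains a zero at which $\|p_\varepsilon\|<r_1$. So $\|p_\varepsilon\|<r_1$ throughout the ball.

It follows that $\|p_\varepsilon(z)-\mathsf Lz\|\le2\eta r_2$ on $\|z\|=r_2$ for small $\varepsilon$. The degree on this ball is therefore $\operatorname{sign}\det(I+\beta\mathsf L)=-1$. This contradiction completes the proof. \qed

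\begin{thebibliography}{99}
\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, Non-uniqueness of Leray solutions of the forced Navier--Stokes equations, \emph{Ann. of Math.} 196 (2022), 415--455.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BGL} C. Bardos, F. Golse and C. D. Levermore, Fluid dynamic limits of kinetic equations II, \emph{Comm. Pure Appl. Math.} 46 (1993), 667--753.
\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.
\bibitem{Deg} N. Deguchi, On the stability of stationary compressible Navier--Stokes flows in 3D, \emph{Math. Ann.} 390 (2024).
\bibitem{Dei} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Global weak solutions of Vlasov--Maxwell systems, \emph{Comm. Pure Appl. Math.} 42 (1989), 729--757.
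\bibitem{DLN} R. Duan, Y. Lei and J. Ni, preprint on the Boltzmann equation with a time-periodic source, 2026, as described in \cite{DN}.
\bibitem{DN} R. Duan and J. Ni, Three-dimensional time-periodic problem on the Boltzmann equation with external force, arXiv:2604.21339.
\bibitem{DNY} R. Duan, J. Ni and T. Yang, Time-periodic solutions of the Vlasov--Poisson--Boltzmann system with a general external force in $\R^3$, arXiv:2608.05637.
\bibitem{DUYZ} R. Duan, S. Ukai, T. Yang and H. Zhao, Optimal decay estimates on the linearized Boltzmann equation with time dependent force and their applications, \emph{Comm. Math. Phys.} 277 (2008), 189--236.
\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim and R. Marra, Stationary solutions to the Boltzmann equation in the hydrodynamic limit, \emph{Ann. PDE} 4 (2018), Article 1.
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.
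\bibitem{Gl} R. T. Glassey, \emph{The Cauchy Problem in Kinetic Theory}, SIAM, 1996.
\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 713--809.
\bibitem{Ky} M. Kyed, Maximal regularity of the time-periodic linearized Navier--Stokes system, \emph{J. Math. Fluid Mech.} 16 (2014), 523--538.
\bibitem{LLZZ} Y. Lei, S. Liu, J. Zhang and H. Zhao, Time-periodic solutions of the Boltzmann equation with soft potentials in $\R^3$, arXiv:2607.04618.
\bibitem{Le} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, \emph{J. Math. Pures Appl.} 12 (1933), 1--82.
\bibitem{LYY} T.-P. Liu, T. Yang and S.-H. Yu, Energy method for Boltzmann equation, \emph{Phys. D} 188 (2004), 178--192.
\bibitem{LY} T.-P. Liu and S.-H. Yu, The Green's function and large-time behavior of solutions for the one-dimensional Boltzmann equation, \emph{Comm. Pure Appl. Math.} 57 (2004), 1543--1608.
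\bibitem{S} J. Serrin, A note on the existence of periodic solutions of the Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 3 (1959), 120--122.
\bibitem{U} S. Ukai, Time-periodic solutions of the Boltzmann equation, \emph{Discrete Contin. Dyn. Syst.} 14 (2006), 579--596.
\bibitem{UY} S. Ukai and T. Yang, The Boltzmann equation in the space $L^2\cap L^\infty_\beta$: global and time-periodic solutions, \emph{Anal. Appl.} 4 (2006), 263--310.
\bibitem{Ve} W. Velte, Stabilit\"at und Verzweigung station\"arer L\"osungen der Navier--Stokesschen Gleichungen beim Taylorproblem, \emph{Arch. Ration. Mech. Anal.} 22 (1966), 1--14.
\bibitem{Vi} I. Vidav, Spectra of perturbed semigroups with applications to transport theory, \emph{J. Math. Anal. Appl.} 30 (1970), 264--279.
\bibitem{Yu} V. I. Yudovich, Secondary flows and fluid instability between rotating cylinders, \emph{J. Appl. Math. Mech.} 30 (1966), 822--833.
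\end{thebibliography}
\end{document}
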